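\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\half}{\tfrac12}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bbm}{\begin{bmatrix}}
\newcommand{\ebm}{\end{bmatrix}}
\newcommand{\heading}[1]{\medskip\begin{center}{\sc #1}\end{center}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title[Strange dilation by reflection]{Strange dilation on an ellipse by reflection}
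\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0\le\de<1$ and let $K_\de$ be the closed elliptical set with semi-axes
$1\pm\de$. Agler, Lykova and Young characterized the operators $T$ with numerical
range in $K_\de$ by the existence of a strange dilation in the manner of Berger.
For matrices they went on to characterize them by structured contractions and by a
formula of Ando type. We give a short, self-contained proof of these results. The
strange dilation is written down explicitly: it is multiplication by $\bar\zeta$,
followed by a reflection, in the $L^2$ space of the weight
\[
\re\frac{1-\zeta T+\de\zeta^2}{1-\de\zeta^2},\qquad |\zeta|=1.
\]
The same space yields a contraction with square $\de$, and the other
characterizations follow from it by $2\times2$ block algebra. The proof uses no
representation, dilation or factorization theorem, and it is valid on every Hilbert
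space, without genericity assumptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin by fixing notation, stating the theorems to be proved and comparing our
argument with earlier ones.

Throughout, $\h$ is a complex Hilbert space of any dimension, $\B(\h)$ is the algebra
of bounded operators on it, and $W(T)=\{\ip{Tx}{x}:\|x\|=1\}$ is the numerical range
of $T\in\B(\h)$. We write $\D$ and $\T$ for the open unit disc and the unit circle.
Whenever $\h$ is a subspace of a larger Hilbert space, $P$ denotes the orthogonal
projection onto $\h$. For $\de\in[0,1)$ let
\[
K_\de=\Big\{\alpha+i\beta:\ \alpha,\beta\in\mathbb R,\
\frac{\alpha^2}{(1+\de)^2}+\frac{\beta^2}{(1-\de)^2}\le1\Big\}.
\]

\heading{1.1. The strange dilation theorem}

Berger \cite{berg} showed that $W(T)\subseteq K_0$ precisely when there is a unitary
$U$ with $T^k=2PU^k|_\h$ for all $k\ge1$. The central theorem of Agler, Lykova and
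Young \cite{aly} extends this to the ellipse.

\begin{thm}\label{berger}
Let $\de\in[0,1)$ and $T\in\B(\h)$. Then $W(T)\subseteq K_\de$ if and only if there
is a unitary operator $U$ on a Hilbert space $\K\supseteq\h$ such that
\be\label{strange}
\frac{1-\half zT}{1-zT+\de z^2}=P\,\frac{1}{1-zU}\Big|_\h
\qquad\text{for all }z\in\D.
\ee
\end{thm}

The invertibility of the denominator on the left is part of the assertion
\eqref{strange}. The proof in \cite[Sections 2 and 3]{aly} carries positivity of a
resolvent of $T$ from the boundary of the ellipse to its exterior, by a conformal map
and the maximum principle, and then obtains $U$ from Naimark's form of the Herglotz
theorem. It is akin to the double layer potential arguments of Putinar and Sandberg
\cite{ps} and Beckermann \cite{beck}.

We work instead with the reciprocal of the function used in \cite{aly}, namely
\be\label{defh}
h(z)=\frac{1-zT+\de z^2}{1-\de z^2}.
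\ee
Its denominator is a scalar, so $h$ is analytic near the closed disc whatever $T$ may
be. Thus $\re h$ is a continuous weight on $\T$, and there is no need to produce a
measure. A reflection takes us back from $h$ to $h\inv$. That reflections invert
Herglotz functions is familiar as the relation between the Aleksandrov-Clark measures
at $1$ and $-1$ (see \cite{clark,lmt}); the instance we need is the one-line
identity \eqref{reflect}. The whole proof of Theorem \ref{berger} occupies
Sections \ref{weight} and \ref{dilation}.

\heading{1.2. Structured contractions and Ando's formula}

Identify $\h$ with $\h\oplus\{0\}\subseteq\h\oplus\h$, and let $J=1\oplus(-1)$. In
Section \ref{cut} we prove the following statement.

\begin{thm}\label{structure}
Let $\de\in[0,1)$ and $T\in\B(\h)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $W(T)\subseteq K_\de$.
\item There is a contraction $M$ on a Hilbert space $\LL\supseteq\h$ such that
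$M^2=\de$ and $T=2PM|_\h$.
\item There are contractions $A,B\in\B(\h)$, with $A=A^*$, such that
\[
T=2\sqrt\de\,A+(1-\de)\sqrt{1+A}\;B\sqrt{1-A}.
\]
\item There is a contraction $C$ on $\h\oplus\h$ such that $(CJ)^2=\de$ and
$T=2PC|_\h$.
\end{enumerate}
Moreover, for any $C$ as in (iv), equation \eqref{strange} holds with $C$ in place
of $U$.
\end{thm}

The last sentence says that $C$ is an \emph{even stranger dilation} of $T$ in the
language of \cite{aly}. There, conditions (iii) and (iv) are reached for matrices in
Sections 4 to 9. The route passes through eigenvector bases, semi-invariant subspaces
and a Stein inequality for generic matrices, and ends with an approximation argument.

For $\de=0$, the equivalence of (i) and (iii) is Ando's theorem \cite{ando}. For
general $\de$, the equivalence of (i), (ii) and (iii) can also be read off from the
known fact that an operator with numerical range in that of a $2\times2$ matrix $E$
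is a compression of $E\otimes1$; see Choi and Li \cite{cl}. Badea, Crouzeix and Delyon
\cite[Theorem 5.4]{bcd} deduce the elliptical case of this fact from Ando's theorem,
and Li and Poon \cite{lp} prove it by the theory of completely positive maps. We need
neither, since $M$ is, up to sign, a restriction of the backward shift on our weighted
space.

The use of a shift on a weighted space of polynomials is in the spirit of
Lowdenslager's approach to the operator Fej\'er-Riesz theorem \cite{low,dr}. The
observation that $CJ$ is a square root of $\de$, and the passage from its triangular
form to (iii), are taken from \cite[Section 9]{aly}. We reverse the order of that
paper, and construct the square root before $C$.

\heading{1.3. Generic operators}

Two of the criteria in \cite{aly} involve auxiliary operators. They hold whenever
those operators exist, as we show in Section \ref{generic}.

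\begin{thm}\label{roots}
Let $\de\in(0,1)$ and $T\in\B(\h)$.
\begin{enumerate}[(a)]
\item Let $X_1,X_2\in\B(\h)$ satisfy $X_1+X_2=T$ and $X_1X_2=X_2X_1=\de$. Then
$W(T)\subseteq K_\de$ if and only if there is a unitary $U$ on a Hilbert space
$\K\supseteq\h$ such that
\be\label{powers}
X_1^k+X_2^k=2PU^k|_\h,\qquad k=1,2,\dots.
\ee
\item Let $Q\in\B(\h)$ be invertible, commute with $T$ and satisfy $Q^2=T^2-4\de$.
Then $W(T)\subseteq K_\de$ if and only if, for some invertible $S\in\B(\h)$, the
operator
\[
C_S=\frac12\bbm T&QS\inv\\ SQ&STS\inv\ebm
\]
is a contraction.
\end{enumerate}
\end{thm}

In \cite{aly} these criteria are stated for \emph{generic} $T$. This means that
$\dim\h=n<\infty$ and $T$ has $n$ distinct eigenvalues
$\mu_j\in K_\de\setminus\{\pm2\sqrt\de\}$. For such $T$, the operators $Q$ in (b) are
those that act on the eigenvectors of $T$ by square roots of the nonzero numbers
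$\mu_j^2-4\de$, and one may take $X_{1,2}=\half(T\pm Q)$ in (a). Also, in finite
dimensions $X_1X_2=\de$ implies $X_2X_1=\de$. Hence Theorem \ref{roots} contains the
generic statements.

\heading{1.4. Douglas-Paulsen operators}

In Section \ref{dp} we deduce that every $T$ with $W(T)\subseteq K_\de$, where
$\de>0$, extends to an operator $X+\de X\inv$ with $X$ and $\de X\inv$ contractive.
This representation is proved for matrices in \cite{aly}, and is used in that form in
the recent work of Lahwate \cite{lah}. Since we have it in all dimensions, the equality
of the two calcular norms studied in \cite{aly} follows with no reduction to matrices.
The application of that equality to the symmetrized bidisc \cite[Section 12]{aly} is
unaffected, and we do not repeat it.

\section{A positive weight attached to the ellipse}\label{weight}

In this section and the next two, $\de\in[0,1)$ and $T\in\B(\h)$ are fixed, and $h$
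is given by \eqref{defh}.

\begin{lem}\label{positive}
$W(T)\subseteq K_\de$ if and only if $\re h(\zeta)\ge0$ for all $\zeta\in\T$.
\end{lem}

\begin{proof}
Let $x$ be a unit vector, let $\mu=\ip{Tx}{x}=\alpha+i\beta$ and put
\[
s=\frac{\mu-\de\bar\mu}{1-\de^2}=\frac{\alpha}{1+\de}+i\frac{\beta}{1-\de}.
\]
Then $\mu\in K_\de$ if and only if $|s|\le1$. For $\zeta\in\T$,
\[
|1-\de\zeta^2|^2\re\ip{h(\zeta)x}{x}
=\re\big[(1-\de\bar\zeta^2)(1-\zeta\mu+\de\zeta^2)\big]
=(1-\de^2)(1-\re\zeta s),
\]
and this too is nonnegative for all $\zeta$ if and only if $|s|\le1$.
\end{proof}

The next lemma supplies the easy direction of all our theorems.

\begin{lem}\label{easy}
Let $Y$ be a contraction on a Hilbert space containing $\h$, and suppose that, for all
$z$ near $0$,
\be\label{cleared}
P(1-zY)\inv(1-zT+\de z^2)x=(1-\half zT)x\qquad\text{for all }x\in\h.
\ee
Then $W(T)\subseteq K_\de$, and \eqref{strange} holds on $\D$ with $Y$ in place
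of $U$.
\end{lem}

\begin{proof}
The function $g(z)=2P(1-zY)\inv|_\h-1$ is analytic on $\D$, and \eqref{cleared} says
that $gh=1$ near $0$. As $h$ is invertible near $0$, also $hg=1$ there. Both identities
persist on $\D$, which gives \eqref{strange}. For $z\in\D$, $x\in\h$ and
$y=(1-zY)\inv x$,
\[
\re\ip{g(z)x}{x}=\re\ip{y+zYy}{y-zYy}=\|y\|^2-\|zYy\|^2\ge0.
\]
Hence $\re h=h^*(\re g)h\ge0$ on $\D$, and by continuity $\re h\ge0$ on $\T$. Now apply
Lemma \ref{positive}.
\end{proof}

\section{An explicit strange dilation}\label{dilation}

\begin{proof}[Proof of Theorem \ref{berger}]
Sufficiency is contained in Lemma \ref{easy}. Conversely, let $W(T)\subseteq K_\de$,
and let $m$ be normalized arc length on $\T$. By Lemma \ref{positive}, the form
\[
\ip{f_1}{f_2}_\K=\int_\T\big\langle(\re h(\zeta))f_1(\zeta),f_2(\zeta)\big\rangle
\,dm(\zeta)
\]
on the continuous functions $\T\to\h$ is positive semidefinite. Factor out its null
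vectors and complete, to obtain a Hilbert space $\K$. Since $\int\re h\,dm=\re h(0)=1$,
the constant functions form a copy of $\h$ in $\K$. Multiplication by $\bar\zeta$ is a
bijection that preserves the form, and so it defines a unitary $Z$ on $\K$. We claim
that the unitary
\[
U=(1-2P)Z
\]
satisfies \eqref{strange}.

For $k\ge1$, the operator $PZ^k|_\h=\int\bar\zeta^k\re h\,dm$ is half the $k$th Taylor
coefficient of $h$. Therefore, for $z\in\D$,
\be\label{moments}
P(1-zZ)\inv|_\h=\frac{1+h(z)}2=\frac{1-\half zT}{1-\de z^2}.
\ee
Let $x\in\h$ and $y=(1-zZ)\inv x$. Then $zZy=y-x$, and so
\be\label{reflect}
(1-zU)y=y-(1-2P)(y-x)=2Py-x=h(z)x.
\ee
Thus $P(1-zU)\inv h(z)x=Py$. On multiplying by $1-\de z^2$ and using \eqref{moments}
we obtain \eqref{cleared} with $Y=U$, and \eqref{strange} follows by Lemma \ref{easy}.
\end{proof}

\section{Cutting down to a square root of $\de$}\label{cut}

For an operator $B:\LL_2\to\LL_1$ between Hilbert spaces, define
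\[
M_B=\bbm\sqrt\de&(1-\de)B\\0&-\sqrt\de\ebm\quad\text{on }\LL_1\oplus\LL_2.
\]
Then $M_B^2=\de$, and expansion of both sides shows that
\[
\|u\oplus v\|^2-\|M_B(u\oplus v)\|^2
=(1-\de)\big(\|u-\sqrt\de Bv\|^2+\|v\|^2-\|Bv\|^2\big).
\]
Consequently
\be\label{normtest}
\|M_B\|\le1\iff\|B\|\le1.
\ee

\begin{proof}[Proof of Theorem \ref{structure}]
(i)$\implies$(ii). Take $\K$ and $Z$ from Section \ref{dilation}. Multiply
\eqref{moments} by $1-\de z^2$ and compare coefficients to get
\be\label{recur}
PZ|_\h=-\half T,\qquad PZ^k(Z^2-\de)|_\h=0\quad\text{for }k\ge0.
\ee
Let $\K_+$ be the closed span in $\K$ of the functions $\zeta^ky$, with $k\ge0$ and
$y\in\h$. Let $V=Z^*|_{\K_+}$, the isometry of multiplication by $\zeta$ on $\K_+$. For
$x,y\in\h$ and $k\ge0$,
\[
\ip{(V^{*2}-\de)x}{\zeta^ky}=\ip{x}{\zeta^{k+2}y-\de\zeta^ky}
=\ip{Z^k(Z^2-\de)x}{y}=0.
\]
Hence $\h$ lies in the $V^*$-invariant subspace $\LL=\ker(V^{*2}-\de)$. The contraction
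$M=-V^*|_\LL$ satisfies $M^2=\de$ and $PM|_\h=-PZ|_\h=\half T$.

\smallskip
(ii)$\implies$(iii). Let $\LL_1=\ker(M-\sqrt\de)$ and $\LL_2=\LL\ominus\LL_1$. Since
$M+\sqrt\de$ maps $\LL$ into $\LL_1$, we have $M=M_{B_0}$ for some
$B_0:\LL_2\to\LL_1$, and $\|B_0\|\le1$ by \eqref{normtest}. Let $V_j:\h\to\LL_j$ be the
components of the inclusion of $\h$ in $\LL$. Then $V_1^*V_1+V_2^*V_2=1$, so
$A=V_1^*V_1-V_2^*V_2$ is a self-adjoint contraction, and the polar decompositions of
$V_1,V_2$ are $V_1=W_1a$, $V_2=W_2b$, where
\be\label{ab}
a=\sqrt{(1+A)/2},\qquad b=\sqrt{(1-A)/2}.
\ee
Therefore
\[
\half T=\sqrt\de\,A+(1-\de)V_1^*B_0V_2=\sqrt\de\,A+(1-\de)\,a\,(W_1^*B_0W_2)\,b,
\]
which is (iii) with $B=W_1^*B_0W_2$.

\smallskip
(iii)$\implies$(iv). Define $a,b$ by \eqref{ab}. They commute and $a^2+b^2=1$, so
\[
\Omega=\bbm a&b\\ b&-a\ebm
\]
is a self-adjoint unitary. Put $C=\Omega M_B\Omega J$. Then $\|C\|\le1$ by
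\eqref{normtest}, $(CJ)^2=\de$, and
\[
PC|_\h=\sqrt\de\,(a^2-b^2)+(1-\de)aBb=\half T.
\]

\smallskip
(iv)$\implies$(i). Let $C'=JCJ$, the operator obtained from $C$ by changing the signs
of its off-diagonal blocks. Then
\be\label{pair}
CC'=C'C=\de\qquad\text{and}\qquad C+C'=T\oplus T'
\ee
for some $T'\in\B(\h)$. For $x\in\h$ it follows that
$(1-zT+\de z^2)x=(1-zC)(1-zC')x$, and so, for $z\in\D$,
\[
P(1-zC)\inv(1-zT+\de z^2)x=P(1-zC')x=(1-\half zT)x.
\]
Lemma \ref{easy} now gives both (i) and the last assertion of the theorem.
\end{proof}

\section{Power sums and germinators}\label{generic}

\begin{proof}[Proof of Theorem \ref{roots}]
(a) For $z$ near $0$,
\[
\frac{1}{1-zX_1}+\frac{1}{1-zX_2}=\frac{2-zT}{1-zT+\de z^2}.
\]
Thus \eqref{powers} says that the identity in \eqref{strange} holds near $0$. Apply
Theorem \ref{berger} in one direction and Lemma \ref{easy} in the other.

(b) Direct multiplication gives $(C_SJ)^2=\de$. So if $C_S$ is a contraction, then
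$W(T)\subseteq K_\de$ by Theorem \ref{structure}. Conversely, let
$W(T)\subseteq K_\de$ and take
\[
C=\frac12\bbm T&p\\ q&t\ebm
\]
as in Theorem \ref{structure}(iv). The first column of the equation $(CJ)^2=\de$ reads
\[
pq=T^2-4\de=Q^2,\qquad tq=qT.
\]
In particular $q$ is bounded below, and hence invertible if $\dim\h<\infty$. In general,
$\h\oplus\ran q$ is closed and invariant for $C$ and $J$. We restrict $C$ to this
subspace and identify $\ran q$ with $\h$ through the polar decomposition of $q$, and
so may again assume that $q$ is invertible. With $S=qQ\inv$ we then have
\[
q=SQ,\qquad p=Q^2q\inv=QS\inv,\qquad t=qTq\inv=STS\inv,
\]
that is, $C=C_S$.
\end{proof}

When $T$ is generic, the contraction $C_S$ is a \emph{$(\de,\h)$-germinator} in the
sense of \cite{aly}: it satisfies $\de C_S\inv=JC_SJ$, its upper right block is
invertible, and it has $2n$ distinct eigenvalues. The first two properties are clear
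from the above. For the third, $C_S$ is similar to $\half(T+Q)\oplus\half(T-Q)$, whose
eigenvalues are the $2n$ distinct roots of the equations $\lambda+\de/\lambda=\mu_j$.
In view of \eqref{pair}, this also proves the germinator form of the criterion
\cite[Section 8]{aly}.

\section{Douglas-Paulsen operators and calcular norms}\label{dp}

Let $\de\in(0,1)$ and $\pi(\lambda)=\lambda+\de/\lambda$. An invertible operator $X$ is
a \emph{Douglas-Paulsen operator with parameter $\de$} if $\|X\|\le1$ and
$\|\de X\inv\|\le1$.

\begin{cor}\label{extension}
Let $T\in\B(\h)$. Then $W(T)\subseteq K_\de$ if and only if $T$ is the restriction of
$\pi(X)$ to an invariant subspace, for some Douglas-Paulsen operator $X$ with parameter
$\de$. One can take $X$ to act on $\h\oplus\h$, with $\pi(X)=T\oplus T'$ for some
$T'\in\B(\h)$.
\end{cor}

\begin{proof}
If $W(T)\subseteq K_\de$, take $X=C$ as in Theorem \ref{structure}(iv) and use
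\eqref{pair}. Conversely, given $X$, the operator
\[
M=\bbm0&X\\ \de X\inv&0\ebm
\]
is a contraction with $M^2=\de$. If $\h$ is embedded in its domain by
$x\mapsto(x\oplus x)/\sqrt2$, then $2PM|_\h=T$, which is Theorem \ref{structure}(ii).
\end{proof}

The map $\pi$ sends the annulus $R_\de=\{\de<|\lambda|<1\}$ onto the interior $G_\de$
of $K_\de$. For $\varphi$ holomorphic on $G_\de$, let $\|\varphi\|_{\rm bfd}$ be the
supremum of $\|\varphi(T)\|$ over all operators $T$ with
$\overline{W(T)}\subseteq G_\de$. For $\psi$ holomorphic on $R_\de$, let
$\|\psi\|_{\rm dp}$ be the supremum of $\|\psi(X)\|$ over all Douglas-Paulsen operators
$X$ with parameter $\de$ and spectrum in $R_\de$.

\begin{cor}
For every holomorphic function $\varphi$ on $G_\de$,
$\|\varphi\|_{\rm bfd}=\|\varphi\circ\pi\|_{\rm dp}$.
\end{cor}

\begin{proof}
Let $X$ be as in the definition of $\|\cdot\|_{\rm dp}$. Then $\pi(X)$ has spectrum in
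$G_\de$ and, by Corollary \ref{extension}, numerical range in $K_\de$. Hence
$\|\varphi(r\pi(X))\|\le\|\varphi\|_{\rm bfd}$ for $0<r<1$. Let $r\to1$ to see that
$\|\varphi\circ\pi\|_{\rm dp}\le\|\varphi\|_{\rm bfd}$.

Now let $\overline{W(T)}\subseteq G_\de$. The set $rK_{\de/r^2}$ has semi-axes
$r\pm\de/r$, so it contains $W(T)$ for some $r\in(\sqrt\de,1)$. Apply Corollary
\ref{extension} to $T/r$ with parameter $\de/r^2$, and multiply the resulting operator
by $r$. We obtain $X$ with $\|X\|\le r$, $\|\de X\inv\|\le r$ and $\pi(X)=T\oplus T'$
for some $T'$. The spectrum of $X$ lies in $R_\de$, and therefore
\[
\|\varphi(T)\|\le\|\varphi(\pi(X))\|\le\|\varphi\circ\pi\|_{\rm dp}.\qedhere
\]
\end{proof}

\end{document}
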